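\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}{\mathsf{cl}}
\newcommand{\re}{\upharpoonright}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\QQQ}{\mathbb{Q}}

\begin{document}

\title{Infinite powers and the Niemytzki plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the $\omega$-th power of the Niemytzki plane is homogeneous, which answers a question asked by Fitzpatrick and Zhou in 1990. In fact, this power is homeomorphic to its product with the Hilbert space. It is strongly $n$-homogeneous for every $n$, but it is not countable dense homogeneous. In the opposite direction, we exhibit a $\sigma$-compact convex subset of the Hilbert space with no homogeneous power, and a Borel convex set $C$ such that the permutations of the coordinates are the only homeomorphisms of $C^\omega$. All results hold in $\ZFC$.
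\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{homogeneous} if its group of homeomorphisms acts transitively on it (see \cite{arkhangelskiivanmill} for a survey). It is \emph{strongly $n$-homogeneous} if this group acts transitively on the $n$-tuples of distinct points. A separable space is \emph{countable dense homogeneous} if the group acts transitively on the countable dense subsets.

Two general theorems guarantee that $X^\omega$ is homogeneous, however far $X$ may be from having this property. The first descends from the work of Keller on compact convex sets (see \cite{keller}), by way of Fort and West (see \cite{fort} and \cite{west}). It is proved in \cite{torunczykq} and \cite{torunczyk}.

\begin{theorem}[Toru\'nczyk]\label{torunczykmain}
Let $X$ be a Polish absolute retract with at least two points. Then $X^\omega$ is homeomorphic to $[0,1]^\omega$ or to $\RRR^\omega$. In particular, it is homogeneous.
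\end{theorem}

The second is \cite[Theorem 3]{dowpearl}. Its separable metrizable case is due to Lawrence (see \cite{lawrence}), and a recent refinement can be found in \cite{medini}.

\begin{theorem}[Dow, Pearl]\label{dowpearlmain}
The $\omega$-th power of a zero-dimensional first-countable space is homogeneous.
\end{theorem}

Lawrence's theorem settled one of the problems that Fitzpatrick and Zhou contributed to \emph{Open Problems in Topology} (see \cite{fitzpatrickzhou}). Their list contains another problem on the homogeneity of infinite powers, which concerns a space covered by neither theorem. Recall that the \emph{Niemytzki plane} $N$ is the closed upper half-plane, where the points above the horizontal axis have their usual neighborhoods, while a basic neighborhood of a point on the axis consists of that point and an open disc tangent to the axis at that point. This space is Tychonoff, separable and first-countable, but not normal.

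\begin{question}[Fitzpatrick, Zhou]\label{fzquestion}
Is $N^\omega$ homogeneous?
\end{question}

To the best of our knowledge, this question has remained open. Our main result answers it.

\begin{theorem}\label{main}
The Niemytzki plane $N$ satisfies the following conditions:
\begin{enumerate}
\item\label{stable} $N^\omega$ is homeomorphic to $N^\omega\times\RRR^\omega$,
\item\label{homogeneous} $N^\omega$ is homogeneous, and even strongly $n$-homogeneous for every $n\geq 1$,
\item\label{notcdh} $N^\omega$ is not countable dense homogeneous.
\end{enumerate}
Conditions $(\ref{stable})$ and $(\ref{homogeneous})$ also hold for every subspace of $N$ that contains the open half-plane.
\end{theorem}
\begin{proof}
Condition $(\ref{stable})$ is Theorem \ref{absorption}. Conditions $(\ref{homogeneous})$ and $(\ref{notcdh})$ are Corollaries \ref{nhomogeneous} and \ref{nocdh}.
\end{proof}

Let us explain where the difficulty lies. The classical way of showing that an infinite power of a manifold with boundary is homogeneous is to push a point off the boundary one coordinate at a time, using homeomorphisms of finite powers. This cannot even get started for $N$. The points of the axis are exactly those where $N$ is not locally compact, and by repeatedly discarding the points of local compactness one sees that every homeomorphism of $N^n$ preserves the number of coordinates that lie on the axis. On the other hand, the proof of Theorem \ref{torunczykmain} needs a complete metric in order to pass to the limit of a sequence of homeomorphisms.

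We will not take limits of homeomorphisms at all. The main idea is to consider the space of those sequences in $N$ in which two consecutive terms are never distinct points of the axis. Up to a factor $\RRR^\omega$, two consecutive terms of such a sequence can be merged into a single point of $N$. There are two ways of grouping the terms in pairs, and comparing them gives the homeomorphism on which everything else rests (see Proposition \ref{key}). This is a relative of the Eilenberg--Mazur swindle. The plan of first adding an auxiliary factor, then absorbing it into the infinite power, goes back to \cite{west}.

Theorem \ref{main} shows that the phenomenon of Theorem \ref{torunczykmain} can survive the loss of metrizability. Our second result shows that it can be destroyed by the loss of completeness, even for convex sets. It should be compared with the main result of Medini, van Mill and Zdomskyy in \cite{medinivanmillzdomskyy}. They showed that if $Z$ is a set of $\omega_1$ Cohen reals, then each homeomorphism of $Z^\omega$ merely permutes the coordinates of comeager many points. In their example the permutation may depend on the point, and some such freedom is forced by Theorem \ref{dowpearlmain}. In ours, which requires no set-theoretic assumption, a single permutation works everywhere.

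\begin{theorem}\label{convex}
There exist convex subsets $C_1$ and $C_2$ of $\ell^2$, each with more than one point, satisfying the following conditions:
\begin{enumerate}
\item $C_1$ is $\sigma$-compact, and $C_1^\kappa$ is not homogeneous for any cardinal $\kappa\geq 1$,
\item $C_2$ is the union of a $\sigma$-compact set and a $\Gd$ set, and for every homeomorphism $h:C_2^\omega\longrightarrow C_2^\omega$ there exists a bijection $\pi:\omega\longrightarrow\omega$ such that $h(z)(\pi(i))=z(i)$ for all $z\in C_2^\omega$ and $i\in\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Corollaries \ref{sigmacompact} and \ref{rigid}.
\end{proof}

\section{Preliminaries and notation}

We follow \cite{engelking} for general topology. We write $X\approx Y$ if $X$ and $Y$ are homeomorphic. Given $\sigma\in\RRR$, set $\sigma^+=\max\{\sigma,0\}$ and $\sigma^-=\max\{-\sigma,0\}$. Given real numbers $c_k$ and $a_k\geq 0$, we write $c_k=o(a_k)$ if for each $\varepsilon>0$ the inequality $|c_k|\leq\varepsilon a_k$ holds for all large $k$.

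It will be convenient to straighten the tangent discs. The preimage of the open disc of radius $r$ tangent at $(p,0)$ under the bijection $(x,y)\mapsto (x,y^2)$ of $\RRR\times[0,\infty)$ is
$$
\{(x,y):y>0\text{ and }((x-p)/y)^2+y^2<2r\}.
$$
We transfer the topology of $N$ along this bijection, and we denote the coordinates of $u\in N$ by $x(u)$ and $y(u)$. From now on, therefore, the open half-plane has its usual topology, and
\begin{equation}\tag{$\ast$}\label{convergence}
u_k\to (p,0)\quad\text{if and only if}\quad y(u_k)\to 0\text{ and }x(u_k)-p=o(y(u_k)).
\end{equation}
Notice that $x$ and $y$ are continuous on $N$, and that $(u,c)\mapsto (x(u),cy(u))$ is a continuous function $N\times (0,\infty)\longrightarrow N$. The following notation will be fixed until the end of Section 5:
\begin{itemize}
\item $H=\RRR\times (0,\infty)$,
\item $X$ is a subspace of $N$ such that $H\subseteq X$,
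\item $L=X\setminus H$,
\item $E=\RRR^\omega$,
\item $W=(X\times E)^\omega$.
\end{itemize}
All spaces in those sections will be first-countable, so continuity can be checked on sequences.

We will need the following form of Theorem \ref{torunczykmain} (see \cite{torunczyk}).

\begin{theorem}[Toru\'nczyk]\label{product}
A countable product of Polish absolute retracts, infinitely many of which are non-compact, is homeomorphic to $\ell^2$.
\end{theorem}

Non-empty convex subsets of normed spaces are absolute retracts. Hence $E\approx\ell^2\approx [0,1)^\omega$, and $A\times E\approx E$ for every non-empty convex $\Gd$ subset $A$ of $\RRR$ or $\RRR^2$. We will freely use that
$$
W\approx X^\omega\times E\approx W^\omega\approx E\times W\approx X\times W\approx [0,\infty)\times W.
$$

A continuous function $\alpha:R\longrightarrow S$ is \emph{trivial with fiber $F$} if there exists a function $\theta:R\longrightarrow F$ such that $(\alpha,\theta):R\longrightarrow S\times F$ is a homeomorphism. The next observation will be applied three times.

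\begin{lemma}\label{chains}
Let $\alpha,\beta:R\longrightarrow S$ be continuous, and assume that $\alpha$ is trivial with fiber $F$. Consider the \emph{space of chains}
$$
R(\alpha,\beta)=\{r\in R^\omega:\beta(r_n)=\alpha(r_{n+1})\text{ for all }n\in\omega\}.
$$
Then the function $R(\alpha,\beta)\longrightarrow S$ given by $r\mapsto\alpha(r_0)$ is trivial with fiber $F^\omega$.
\end{lemma}
\begin{proof}
Let $\theta$ witness that $\alpha$ is trivial, and send $r$ to $(\alpha(r_0),\langle\theta(r_n):n\in\omega\rangle)$. This function is continuous. The unique preimage of $(s,f)\in S\times F^\omega$ is given by the recursion $r_0=(\alpha,\theta)^{-1}(s,f_0)$ and $r_{n+1}=(\alpha,\theta)^{-1}(\beta(r_n),f_{n+1})$. By induction, each $r_n$ depends continuously on $(s,f)$.
\end{proof}

\begin{lemma}\label{monotone}
Let $S$ be a space, let $U$ be open in $S\times\RRR$, and let $f:U\longrightarrow\RRR$ be continuous. Assume that each section $U_s=\{\sigma:(s,\sigma)\in U\}$ is an interval, and that $f(s,\cdot):U_s\longrightarrow\RRR$ is an increasing bijection. Then $(s,\sigma)\mapsto (s,f(s,\sigma))$ is a homeomorphism $U\longrightarrow S\times\RRR$.
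\end{lemma}
\begin{proof}
Only the continuity of the inverse needs to be checked. Let $\sigma_0<\sigma<\sigma_1$ belong to $U_s$. The pairs $(s',\tau)$ such that $\sigma_0,\sigma_1\in U_{s'}$ and $f(s',\sigma_0)<\tau<f(s',\sigma_1)$ form a neighborhood of $(s,f(s,\sigma))$. On this neighborhood, the second coordinate of the inverse lies between $\sigma_0$ and $\sigma_1$.
\end{proof}

\section{Two coordinates can be merged into one}

Define
$$
M=X^2\setminus\{(u,v)\in L^2:u\neq v\}.
$$
Define $\gamma:X^2\longrightarrow [0,1]$ by setting $\gamma(u,u)=1$ for $u\in L$, and
$$
\gamma(u,v)=\frac{y(u)+y(v)}{y(u)+y(v)+|x(u)-x(v)|}
$$
in all other cases. If $u_k$ and $v_k$ converge to the same point of $L$, then $x(u_k)-x(v_k)=o(y(u_k)+y(v_k))$ by $(\ref{convergence})$, hence $\gamma(u_k,v_k)\to 1$. So $\gamma$ is continuous, and $M=\{(u,v):\gamma(u,v)>0\}$. Here it is essential that $L$ is discrete.

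The following lemma says that, up to a factor $E$, a pair in $M$ is no more complicated than its lower point.

\begin{lemma}\label{merge}
There exists a homeomorphism $M\times E\longrightarrow X\times\RRR\times E$ such that, whenever $(u,v,t)$ is sent to $(w,\sigma,t')$, the following conditions hold:
\begin{itemize}
\item $y(u)=y(w)+\sigma^+$,
\item If $u\in L$ then $u=w$.
\end{itemize}
\end{lemma}
\begin{proof}
First we show that $M$ is homeomorphic to
$$
P=\{(w,\sigma,e)\in X\times\RRR\times\RRR:\text{if }y(w)=\sigma=0\text{ then }e=0\}.
$$
Given $a,b\geq 0$, set $\lambda(a,b)=a(a+b)/(a^2+b^2)$, with $\lambda(0,0)=0$. Notice that $0\leq\lambda\leq 2$ and $a\lambda(a,b)+b\lambda(b,a)=a+b$. To each $(w,\sigma,e)\in P$ associate the numbers $a=y(w)+\sigma^+$ and $b=y(w)+\sigma^-$, and the points
\begin{equation}\label{forth}
u=\big(x(w)+a\lambda(a,b)e,\ a\big),\qquad v=\big(x(w)-b\lambda(b,a)e,\ b\big).
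\end{equation}
If $a=0$ then $u=w$, and if $b=0$ then $v=w$. Hence $(u,v)\in M$. This defines a bijection $P\longrightarrow M$. Its inverse sends $(u,u)$ to $(u,0,0)$ when $u\in L$, and when $a+b>0$ it is given by
\begin{equation}\label{back}
w=\left(\frac{b^2x(u)+a^2x(v)}{a^2+b^2},\ \min\{a,b\}\right),\qquad\sigma=a-b,\qquad e=\frac{x(u)-x(v)}{a+b}.
\end{equation}

Let $(u_k,v_k)$ correspond to $(w_k,\sigma_k,e_k)$, with heights $a_k$ and $b_k$, and let $(u,v)$ correspond to $(w,\sigma,e)$, with heights $a$ and $b$. We must show that $(u_k,v_k)\to (u,v)$ if and only if $(w_k,\sigma_k,e_k)\to (w,\sigma,e)$. When $a+b>0$, the formulas show that this equivalence holds for the Euclidean topology. That settles the case $a,b>0$.

Now assume that $a=0<b$, and that one of the two sequences converges to the indicated point. Then both converge in the Euclidean topology. So $y(w_k)=a_k$ for large $k$, the numbers $e_k$ are bounded, and $\lambda(a_k,b_k)\to 0$. Therefore $x(u_k)-x(w_k)=o(a_k)$, and $(\ref{convergence})$ shows that $u_k\to u$ if and only if $w_k\to w$. The case $b=0<a$ is symmetric.

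Finally, assume that $u=v=w=(p,0)$ and $\sigma=e=0$. If $(w_k,\sigma_k,e_k)\to (w,0,0)$, then $a_k\to 0$, and $(\ref{forth})$ gives $x(u_k)-p=o(y(w_k))+o(a_k)=o(a_k)$. So $u_k\to u$, and similarly $v_k\to v$. Conversely, assume that $(u_k,v_k)\to (u,v)$. Then $y(w_k)\to 0$ and $\sigma_k\to 0$. Given $\varepsilon>0$, we have $|x(u_k)-p|\leq\varepsilon a_k$ and $|x(v_k)-p|\leq\varepsilon b_k$ for large $k$. For such $k$, either $(w_k,e_k)=(w,0)$, or $(\ref{back})$ applies and gives $|e_k|\leq\varepsilon$ and
$$
|x(w_k)-p|\leq\varepsilon\,\frac{a_kb_k(a_k+b_k)}{a_k^2+b_k^2}\leq 2\varepsilon\min\{a_k,b_k\}=2\varepsilon y(w_k).
$$
Hence $e_k\to 0$ and $w_k\to w$.

It remains to find a homeomorphism $P\times E\longrightarrow X\times\RRR\times E$ that preserves $w$ and $\sigma$. We will use a shift, as in Pe{\l}czy\'nski's decomposition method. Let $G$ be the separable Banach space of the continuous functions $[0,\infty)\longrightarrow\RRR$ that vanish at $0$ and at infinity, with the supremum norm. By Theorem \ref{product}, we can replace $E$ by $G^\omega$. Define $\varphi_s\in G$ by $\varphi_s(r)=(1-|r/s-1|)^+$ for $s>0$, and let $\varphi_0=0$. For $s>0$, the function $\varphi_s$ depends continuously on $s$, and $\|\varphi_s\|=\varphi_s(s)=1$. It follows that $c\varphi_s$ is a continuous function of those pairs $(s,c)\in[0,\infty)\times\RRR$ in which $s=0$ implies $c=0$.

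Given $(w,\sigma,e)\in P$ and $t\in G^\omega$, let $s=y(w)+|\sigma|$, and define $t'\in G^\omega$ by
$$
t'_0=t_0+(e-t_0(s))\varphi_s,\qquad t'_{n+1}=t_{n+1}+(t_n(s)-t_{n+1}(s))\varphi_s.
$$
The function $(w,\sigma,e,t)\mapsto (w,\sigma,t')$ has an inverse, which is defined on the whole of $X\times\RRR\times G^\omega$ by
$$
e=t'_0(s),\qquad t_n=t'_n+(t'_{n+1}(s)-t'_n(s))\varphi_s.
$$
In all these formulas, the coefficient of $\varphi_s$ is continuous and vanishes when $s=0$. So both functions are continuous.
\end{proof}

\begin{lemma}\label{triples}
Let $T=\{(q,u,v)\in X^3:(q,u)\in M\text{ and }(u,v)\in M\}$. Then the function $T\times E\longrightarrow X$ given by $(q,u,v,t)\mapsto q$ is trivial with fiber $X\times E$.
\end{lemma}
\begin{proof}
Keep $q$ fixed, and apply Lemma \ref{merge} to $(u,v,t)$. Observe that $u\in L$ if and only if $w\in L$ and $\sigma\leq 0$, in which case $u=w$. Therefore $(q,u)\notin M$ if and only if $\gamma(q,w)=0$ and $\sigma\leq 0$. So we obtain a homeomorphism of $T\times E$ onto $U\times E$, where
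$$
U=\{(q,w,\sigma)\in X^2\times\RRR:\gamma(q,w)+\sigma^+>0\}.
$$
The set $U$ is open, and each of its sections over $X^2$ is either $\RRR$ or $(0,\infty)$. The function
$$
f(q,w,\sigma)=\sigma-\frac{1}{\gamma(q,w)+\sigma^+}
$$
is an increasing bijection of each section onto $\RRR$. By Lemma \ref{monotone}, there exists a homeomorphism $U\longrightarrow X^2\times\RRR$ that preserves $q$. Since $\RRR\times E\approx E$, we are done.
\end{proof}

The projection $M\longrightarrow X$ is far from trivial in general: its fiber over $u\in H$ is $X$, while its fiber over $u\in L$ is the metrizable space $H\cup\{u\}$. The next result shows that multiplying by $W$ erases this difference.

\begin{proposition}\label{key}
The function $M\times W\longrightarrow X$ given by $(u,v,\xi)\mapsto u$ is trivial with fiber $W$.
\end{proposition}
\begin{proof}
Define
$$
Z=\{q\in X^\omega:(q_n,q_{n+1})\in M\text{ for all }n\in\omega\}.
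$$
Let $R=T\times E$, $\alpha(q,u,v,t)=q$ and $\beta(q,u,v,t)=v$. By cutting $q\in Z$ into the overlapping triples $(q_{2n},q_{2n+1},q_{2n+2})$, we can identify $Z\times E^\omega$ with $R(\alpha,\beta)$. So Lemmas \ref{triples} and \ref{chains} yield a function $\theta:Z\times E^\omega\longrightarrow W$ such that
$$
(q,t)\mapsto (q_0,\theta(q,t))
$$
is a homeomorphism $Z\times E^\omega\longrightarrow X\times W$.

Given $q\in X^\omega$, let $q'=\langle q_{n+1}:n\in\omega\rangle$. Then $q\in Z$ if and only if $q'\in Z$ and $(q_0,q'_0)\in M$. By applying the above homeomorphism to $(q',t)$, one sees that
$$
(q,t)\mapsto (q_0,q_1,\theta(q',t))
$$
is a homeomorphism $Z\times E^\omega\longrightarrow M\times W$. Both homeomorphisms preserve $q_0$, so it suffices to compose the first with the inverse of the second.
\end{proof}

\section{The infinite power absorbs the Hilbert space}

So far we have relied on the auxiliary factor $E$. In order to remove it, we will find a trivial function $X^\omega\times E\longrightarrow E$ that does not depend on its second argument. We begin with a real-valued function that has this property where it is positive.

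\begin{lemma}\label{collar}
There exists $\rho:X\times W\longrightarrow\RRR$, trivial with fiber $W$, such that $\rho(u,\xi)^+=(y(u)-1)^+$ for all $(u,\xi)\in X\times W$.
\end{lemma}
\begin{proof}
By Proposition \ref{key} and Lemma \ref{merge}, there are homeomorphisms
$$
X\times W\approx M\times W\approx M\times E\times W\approx X\times\RRR\times E\times W
$$
under which $y(u)$ becomes $y(w)+\sigma^+$, where $(w,\sigma)$ denotes the component in $X\times\RRR$. Let $w'=(x(w),(1+\sigma^-)y(w))$. Since $(w,\sigma)\mapsto (w',\sigma)$ is a homeomorphism of $X\times\RRR$, we can use $(w',\sigma)$ as coordinates. Set $\tau=y(w')+\sigma-1$. By considering the cases $\sigma\geq 0$ and $\sigma\leq 0$, one checks that $y(u)-1=\tau/(1+\sigma^-)$. Hence
$$
\rho=\frac{\tau^+}{1+\sigma^-}-\tau^-
$$
satisfies $\rho^+=(y(u)-1)^+$. For fixed $w'$, this is a strictly increasing continuous function of $\sigma$, and it is equal to $\tau$ when $|\sigma|$ is large. By Lemma \ref{monotone}, it follows that $\rho$ is trivial with fiber $X\times E\times W\approx W$.
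\end{proof}

The function $\sigma\mapsto\sigma^+$ is not trivial, because it is constant on a half-line. We will repair this by combining infinitely many copies of it. Define $\psi:\RRR\times [0,1]\longrightarrow [0,1)$ by
$$
\psi(\sigma,r)=1-\frac{2-r}{2(1+\sigma^+)}.
$$

\begin{lemma}\label{psi}
The restriction $\psi:\RRR\times [0,1)\longrightarrow [0,1)$ is trivial with fiber $[0,\infty)$.
\end{lemma}
\begin{proof}
Given $(\sigma,r)\in\RRR\times[0,1)$, let $g=\psi(\sigma,r)$ and define
$$
\theta(\sigma,r)=\left(\frac{g}{1-g}-\sigma\right)+\frac{r}{1-r}.
$$
For fixed $g\in [0,1)$, the equation $\psi(\sigma,r)=g$ says that $r=r_g(\sigma)$, where $r_g(\sigma)=2-2(1-g)(1+\sigma^+)$. The function $r_g$ is continuous and non-increasing, it vanishes at $g/(1-g)$, and it is negative to the right of this point. So the fiber over $g$ is the graph of $r_g$ over an interval $(c,g/(1-g)]$, where either $c=-\infty$ or $r_g(c)=1$. Along this interval, both summands of $\theta$ are non-negative, and $\theta$ strictly decreases from $\infty$ to $0$.

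Therefore $(\psi,\theta):\RRR\times [0,1)\longrightarrow [0,1)\times [0,\infty)$ is a continuous bijection. The preimage of $[0,g]\times [0,m]$ is a closed subset of $[-m,g/(1-g)]\times [0,m/(1+m)]$. So this bijection is proper, hence a homeomorphism.
\end{proof}

\begin{lemma}\label{chi}
There exists a continuous $\chi:X^\omega\longrightarrow [0,1)$ such that the function $X^\omega\times W\longrightarrow [0,1)$ given by $(q,\xi)\mapsto\chi(q)$ is trivial with fiber $W$.
\end{lemma}
\begin{proof}
Let $R=X\times W\times [0,1)$, and define $\alpha,\beta:R\longrightarrow [0,1)$ by
$$
\alpha(u,\xi,r)=\psi(y(u)-1,r)=\psi(\rho(u,\xi),r),\qquad\beta(u,\xi,r)=r.
$$
By Lemmas \ref{collar} and \ref{psi}, the function $\alpha$ is trivial with fiber $[0,\infty)\times W\approx W$. The space $R(\alpha,\beta)$ consists of the sequences $\langle (q_n,\xi_n,r_n):n\in\omega\rangle$ such that
$$
r_n=\psi(y(q_{n+1})-1,r_{n+1})\text{ for all }n\in\omega.
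$$
Each function $\psi(\sigma,\cdot)$ maps $[0,1]$ into $[0,1)$, and has Lipschitz constant at most $1/2$. Therefore, for each $q\in X^\omega$, these equations have exactly one solution $\langle r_n(q):n\in\omega\rangle$ in $[0,1)^\omega$. Furthermore, if one sets $r_{n+m}=0$ and applies the equations $m$ times, the result is a continuous function of $q$ within $2^{-m}$ of $r_n(q)$. So each $r_n(q)$ is continuous in $q$.

It follows that the projection $R(\alpha,\beta)\longrightarrow X^\omega\times W^\omega$ is a homeomorphism. By Lemma \ref{chains}, and since $W^\omega\approx W$, the function $\chi(q)=\psi(y(q_0)-1,r_0(q))$ is as desired.
\end{proof}

\begin{theorem}\label{absorption}
$X^\omega\approx W\approx X^\omega\times E$.
\end{theorem}
\begin{proof}
Let $Y=X^\omega$. By taking the $\omega$-th power of the function given by Lemma \ref{chi}, we obtain a function $Y^\omega\times W^\omega\longrightarrow [0,1)^\omega$ that is trivial with fiber $W^\omega\approx W$, and that depends only on its argument in $Y^\omega$. In the domain, identify $W^\omega$ with $Y\times E$, and then $Y^\omega\times Y$ with $Y$. Identify the codomain with $E$. The result is a continuous $f:Y\longrightarrow E$ such that the function $\alpha:Y\times E\longrightarrow E$ given by $\alpha(z,t)=f(z)$ is trivial with fiber $W$.

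Let $R=Y\times E$ and $\beta(z,t)=t$. Then $R(\alpha,\beta)$ consists of the sequences $\langle (z_n,t_n):n\in\omega\rangle$ such that $t_n=f(z_{n+1})$ for all $n$. This is the graph of a continuous function on $Y^\omega$, so $R(\alpha,\beta)\approx Y^\omega\approx Y$. On the other hand, Lemma \ref{chains} shows that $R(\alpha,\beta)\approx E\times W^\omega\approx W$.
\end{proof}

\section{Finite sets can be moved, but countable dense sets cannot}

In this section, a \emph{manifold} is a connected Tychonoff space in which every point has an open neighborhood homeomorphic to $\ell^2$. We do not assume paracompactness. Finite powers of manifolds are manifolds. An \emph{isotopy} of a space $P$ is a homeomorphism of $P\times [0,1]$ of the form $(z,s)\mapsto (h_s(z),s)$, where $h_0$ is the identity.

\begin{lemma}\label{manifold}
The space $X\times E$ is a manifold.
\end{lemma}
\begin{proof}
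The space $X$ is connected because $H$ is dense in it. It is covered by the open sets $H$ and $H\cup\{(p,0)\}$ for $(p,0)\in L$. By $(\ref{convergence})$, the function given by $(x,y)\mapsto ((x-p)/y,y)$ and $(p,0)\mapsto (0,0)$ is a homeomorphism of $H\cup\{(p,0)\}$ onto a convex $\Gd$ subset of $\RRR^2$. Now apply Theorem \ref{product}.
\end{proof}

The following argument is standard. We include it because our manifolds are not metrizable.

\begin{lemma}\label{powerofmanifold}
If $P$ is a manifold then $P^\omega$ is strongly $n$-homogeneous for every $n\geq 1$.
\end{lemma}
\begin{proof}
We claim that if $A\subseteq P$ is finite and $a,b\in P\setminus A$, then some isotopy of $P$ fixes $A$ pointwise and satisfies $h_1(a)=b$. This condition defines an equivalence relation on the connected space $P\setminus A$, so it is enough to show that the classes are open. Identify an open neighborhood $U\subseteq P\setminus A$ of $a$ with $\ell^2$, so that $a=0$. By regularity, after rescaling, the closure in $P$ of the unit ball is contained in $U$. If $\|b\|<1$, then $h_s(z)=z+s(1-\|z\|)^+b$ is an isotopy of $U$ by the contraction principle. It extends to $P$ by the identity, and $h_1(a)=b$. This proves the claim. In particular, every manifold is strongly $n$-homogeneous.

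Now let $\langle a_l:l<n\rangle$ and $\langle b_l:l<n\rangle$ be injective sequences in $P^\omega$. Fix $k\geq 1$ such that both remain injective after restricting their terms to $k$. Since $P^k$ is a manifold, we can assume that $a_l\re k=b_l\re k$ for each $l$. Choose continuous $f_l:P^k\longrightarrow [0,1]$ such that $f_l(a_l\re k)=1$ and $f_l(a_m\re k)=0$ for $m\neq l$. For $j\geq k$, choose an isotopy $h^{l,j}$ of $P$ that moves $a_l(j)$ to $b_l(j)$. Define a homeomorphism $g_l$ of $P^\omega$ by $g_l(z)\re k=z\re k$ and $g_l(z)(j)=h^{l,j}_{f_l(z\re k)}(z(j))$ for $j\geq k$. Then $g_l(a_l)=b_l$, while $g_l$ fixes $a_m$ and $b_m$ for $m\neq l$. The composition of the $g_l$ is as desired.
\end{proof}

\begin{corollary}\label{nhomogeneous}
The space $X^\omega$ is strongly $n$-homogeneous for every $n\geq 1$.
\end{corollary}
\begin{proof}
By Theorem \ref{absorption}, we have $X^\omega\approx (X\times E)^\omega$. Apply Lemmas \ref{manifold} and \ref{powerofmanifold}.
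\end{proof}

So every finite subset of $N^\omega$ can be moved into $H^\omega$. This fails for countable sets.

\begin{lemma}\label{noembedding}
No embedding $f:N\longrightarrow N^\omega$ maps $\QQQ\times\{0\}$ into $H^\omega$.
\end{lemma}
\begin{proof}
Given $v\in H$ and $k\geq 1$, let $Q_k(v)$ be the open set of those $u\in H$ such that $|x(u)-x(v)|$ and $|y(u)-y(v)|$ are less than $y(v)/k$. If $u_k\in Q_k(v_k)$ for all large $k$, then $y(u_k)/y(v_k)\to 1$ and $x(u_k)-x(v_k)=o(y(v_k))$. So, if $u_k$ converges in $N$, then $v_k$ converges to the same point.

Assume that $f:N\longrightarrow N^\omega$ is continuous and maps $\QQQ\times\{0\}$ into $H^\omega$. Given $p\in\QQQ$ and $k\geq 1$, the set
$$
U_{p,k}=\{u\in N:y(u)<1/k\text{ and }f(u)(j)\in Q_k(f(p,0)(j))\text{ for all }j<k\}
$$
is an open neighborhood of $(p,0)$. Hence $x[U_{p,k}\cap H]$ is an open subset of $\RRR$ containing $p$. By the Baire category theorem, there exist an irrational $q$ and points $p_k\in\QQQ$ and $u_k\in U_{p_k,k}$ such that $x(u_k)=q$ for every $k\geq 1$. Then $u_k\to (q,0)$, so $f(u_k)\to f(q,0)$. By the first paragraph, $f(p_k,0)\to f(q,0)$. Since $\QQQ\times\{0\}$ is closed in $N$, the function $f$ is not an embedding.
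\end{proof}

\begin{corollary}\label{nocdh}
The space $N^\omega$ is not countable dense homogeneous.
\end{corollary}
\begin{proof}
Let $d:N\longrightarrow N^\omega$ be the diagonal embedding. Pick countable dense subsets $D$ and $D'$ of $N^\omega$ such that $d[\QQQ\times\{0\}]\subseteq D$ and $D'\subseteq H^\omega$. If a homeomorphism $h$ of $N^\omega$ satisfied $h[D]=D'$, then $h\circ d$ would contradict Lemma \ref{noembedding}.
\end{proof}

\section{Powers of convex sets need not be homogeneous}

This section contains the proof of Theorem \ref{convex}, and it is independent of Sections 3 to 5. Sets that lie between an ellipsoid and its radial interior are a familiar source of examples in infinite-dimensional topology (see \cite{banakhradulzarichnyi} for background). Marking a dense sequence of small sets by distinct invariants is a familiar way of obtaining rigid spaces (see for example \cite{dijkstra}). The point here is to find marks that can still be read in the infinite power. As in \cite{medinivanmillzdomskyy}, we will start by extending a homeomorphism to $\Gd$ sets.

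We will use three classical results. The first two are \cite[Theorems 4.3.21 and 6.1.27]{engelking}, and the third is from \cite{browder}.
\begin{itemize}
\item (Lavrentieff) A homeomorphism between subspaces of completely metrizable spaces extends to a homeomorphism between $\Gd$ subsets.
\item (Sierpi\'nski) If $[0,1]$ is partitioned into countably many closed sets, then only one of them is non-empty.
\item (Browder) If $D$ is a closed ball in $\RRR^k$ and $g:[0,1]\times D\longrightarrow D$ is continuous, then $\{(t,d):g(t,d)=d\}$ has a connected subset that meets both $\{0\}\times D$ and $\{1\}\times D$.
\end{itemize}

Let $B=\{x\in\RRR^\omega:\|x\|\leq 1\}$ and $O=\{x\in\RRR^\omega:\|x\|<1\}$, where $\|\cdot\|$ is the norm of $\ell^2$, but the topology is inherited from $\RRR^\omega$. Then $B$ is compact, $O$ is $\sigma$-compact, and every set between $O$ and $B$ is convex. The function $x\mapsto\langle 2^{-n}x(n):n\in\omega\rangle$ is an affine embedding of $B$ into $\ell^2$.

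A \emph{flat of codimension $k$} is a set $\{x\in B:x\re k=s\}$, where $k\geq 2$, $s\in\RRR^k$ and $\|s\|<1$. Fix a countable family $\FF$ of pairwise disjoint flats, and define
$$
C=O\cup\left(B\setminus\bigcup\FF\right).
$$
Let $K=B^\omega$. A \emph{wall} is a set $V(i,F)=\{z\in K:z(i)\in F\}$, where $i\in\omega$ and $F\in\FF$. Its \emph{codimension} is that of $F$. Each wall is compact and convex, and it meets $O^\omega$ in a dense subset. Notice that the walls cover $K\setminus C^\omega$.

A closed subset $A$ of $K$ is a \emph{$Z_n$-set} if every continuous $f:[0,1]^n\longrightarrow K$ is a uniform limit of continuous functions into $K\setminus A$. Every $Z_{n+1}$-set is a $Z_n$-set. A wall of codimension $k$ is a $Z_{k-1}$-set: multiply $f$ by $1-\varepsilon$, then perturb the $k$ relevant real coordinates so that they miss a given point of $\RRR^k$. In the same way, the intersection of two distinct walls of codimensions $k$ and $k'$ is a $Z_{k+k'-1}$-set.

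A closed subset $A$ of $K$ is \emph{avoidable} in a wall $V$ if the paths $[0,1]\longrightarrow V\setminus A$ are dense in the completely metrizable space of all paths in $V$. In this case they form a dense open set, and $A\cap V$ is nowhere dense in $V$.

\begin{lemma}\label{codimension}
Let $V$ be a wall of codimension $k$. Then $V$ is not a $Z_k$-set, and every $Z_{k+1}$-set is avoidable in $V$.
\end{lemma}
\begin{proof}
Write $V=\{z\in K:z(i)\re k=s\}$, and let $D$ be the closed unit ball of $\RRR^k$. Fix $a,b\in V\cap O^\omega$. Given $\delta>0$, let $f(t,d)$ be obtained from $(1-t)a+tb$ by adding $\delta d$ to the first $k$ entries of the $i$-th coordinate. For small $\delta$, this defines $f:[0,1]\times D\longrightarrow K$. If $f':[0,1]\times D\longrightarrow K$ is continuous and close enough to $f$, then
$$
g(t,d)=d-\frac{f'(t,d)(i)\re k-s}{\delta}
$$
belongs to $D$. Furthermore, $g(t,d)=d$ if and only if $f'(t,d)\in V$. The same formula for $t=0$, together with Brouwer's theorem, shows that every continuous function close enough to $f(0,\cdot)$ meets $V$. So $V$ is not a $Z_k$-set.

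Let $A$ be a $Z_{k+1}$-set, and let $U$ be a convex open subset of $K$ containing $a$ and $b$. For small $\delta$, we can choose $f'$ with values in $U\setminus A$. By Browder's theorem, there are connected subsets of $(U\cap V)\setminus A$ that come arbitrarily close to both $a$ and $b$. It follows that $V\setminus A$ is dense in $V$. Since $(U\cap V)\setminus A$ is locally path-connected, it also follows that if $a,b\notin A$ then they are joined by a path in this set.

Now, given a path in $V$, divide it into finitely many pieces, each contained in a small convex open subset of $K$. Move the division points slightly, into $(V\cap O^\omega)\setminus A$, and join consecutive ones as above. The result is a nearby path in $V\setminus A$.
\end{proof}

\begin{proposition}\label{walls}
Let $h:C^\omega\longrightarrow C^\omega$ be a homeomorphism. Then there exists a codimension-preserving permutation $V\mapsto V^\ast$ of the walls such that $h[V\cap C^\omega]=V^\ast\cap C^\omega$ for every wall $V$.
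\end{proposition}
\begin{proof}
Extend $h$ to a homeomorphism $g:S\longrightarrow T$ between $\Gd$ subsets of $K$. Given a closed $A\subseteq K$, let $A^g=\cl(g^{-1}[A\cap T])$, and notice that $A^g\cap S=g^{-1}[A\cap T]$.

We claim that if $A$ is a $Z_n$-set then so is $A^g$. Since multiplication by $1-\varepsilon$ maps $K$ into $O^\omega$, it is enough to approximate a continuous $f:[0,1]^n\longrightarrow O^\omega$. For the same reason, $h\circ f$ is a uniform limit of continuous functions $f_m:[0,1]^n\longrightarrow O^\omega\setminus A$. The functions $h^{-1}\circ f_m$ miss $A^g$, and they converge uniformly to $f$ because $[0,1]^n$ is compact. This proves the claim.

We will show by induction on $k$ that for every wall $V$ of codimension $k$ there exists a wall $U$ of codimension $k$ such that $g[V\cap S]=U\cap T$, and that the analogous statement holds for $g^{-1}$. This will suffice, as a wall is determined by its intersection with $O^\omega$. Assume that both statements hold below $k$, and let $V=V(i,F)$ have codimension $k$. Write $K\setminus S=\bigcup_{m\in\omega}A_m$, with each $A_m$ closed. The following countably many closed sets are avoidable in $V$.
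\begin{itemize}
\item[(a)] The sets $A_m$. In fact, a path in $V$ can be moved into $V\cap O^\omega$ by a small homothety centered at a point of $V\cap O^\omega$.
\item[(b)] The sets $\{z\in K:\|z(i)\|\leq 1-2^{-m}\}$. In fact, one can replace $z(i)$ by the sequence that begins with $z(i)\re n$, continues with $\sqrt{1-\|z(i)\re n\|^2}$, and is zero afterwards, where $n\geq k$ is large.
\item[(c)] The sets $U^g$, where $U$ is a wall of codimension less than $k$. By the inductive hypothesis, $U^g$ is a wall different from $V$. So $U^g\cap V$ is a $Z_{k+1}$-set, and Lemma \ref{codimension} applies.
\item[(d)] The sets $(U\cap U')^g$, where $U$ and $U'$ are distinct walls of codimension at least $k$. This follows from the claim and Lemma \ref{codimension}, since $2k-1\geq k+1$.
\end{itemize}
Call a point of $V$ \emph{good} if it belongs to none of these sets, and call a path \emph{good} if all its points are good. By the Baire category theorem, the good points are comeager in $V$, and the good paths are dense among the paths in $V$.

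Let $z$ be a good point. Then $z\in S$ by (a), and $z\notin C^\omega$ by (b). Since $g$ is injective and $g[C^\omega]=C^\omega$, we have $g(z)\notin C^\omega$. So $g(z)$ belongs to some wall. By (c) and (d), this wall is unique, and its codimension is at least $k$. By Sierpi\'nski's theorem, it follows that $g$ maps each good path into a single wall.

The good points are covered by the countably many closed sets $U^g$, where $U$ is a wall of codimension at least $k$. So we can fix such a $U$ for which $U^g$ contains a non-empty open subset of $V$. Every good path that starts in this open set is contained in $U^g$, and the endpoints of these paths are dense in $V$. Therefore $V\subseteq U^g$. If the codimension of $U$ were greater than $k$, then $V$ would be a $Z_k$-set by the claim, contradicting Lemma \ref{codimension}.

So $g[V\cap S]\subseteq U$, where $U$ has codimension $k$. By symmetry, $g^{-1}[U\cap T]\subseteq V'$ for some wall $V'$. Hence $V\subseteq V'$. Since $V$ is not a $Z_k$-set, we must have $V=V'$, and so $g[V\cap S]=U\cap T$. The statement for $g^{-1}$ is proved in the same way.
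\end{proof}

\begin{corollary}\label{sigmacompact}
The $\sigma$-compact convex set
$$
C_1=B\setminus\{x\in B:\|x\|=1\text{ and }x(0)=x(1)=0\}
$$
is such that $C_1^\kappa$ is not homogeneous for any cardinal $\kappa\geq 1$.
\end{corollary}
\begin{proof}
Here $\FF$ consists of the single flat $F=\{x\in B:x(0)=x(1)=0\}$, and $C_1=O\cup (B\setminus F)$ is $\sigma$-compact. Pick $a\in O\cap F$ and $b\in O\setminus F$. By Proposition \ref{walls}, no homeomorphism of $C_1^\omega$ sends the constant sequence $a$ to the constant sequence $b$.

Assume that a homeomorphism $h$ of $C_1^\kappa$ does so. If $\kappa$ is countable, then the $\omega$-th power of $h$ gives a contradiction. Otherwise, recall that a continuous function from a product of separable metrizable spaces into a separable metrizable space depends on countably many coordinates (see \cite[2.7.12]{engelking}). By closing off, we find a countably infinite $I\subseteq\kappa$ such that $h(z)\re I$ and $h^{-1}(z)\re I$ depend only on $z\re I$. Then $h$ induces a homeomorphism of $C_1^I$, which again gives a contradiction.
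\end{proof}

\begin{corollary}\label{rigid}
There exists a convex set $C_2$ with $O\subseteq C_2\subseteq B$, which is the union of a $\sigma$-compact set and a $\Gd$ set, such that every homeomorphism of $C_2^\omega$ is a permutation of the coordinates.
\end{corollary}
\begin{proof}
Let $\{U_n:n\in\omega\}$ be a base for $B$ consisting of non-empty open sets. Recursively choose flats $F_n=\{x\in B:x\re k_n=s_n\}\subseteq U_n$, so that the numbers $k_n$ are distinct and the numbers $s_n(0)$ are distinct. Let $C_2$ be the set $C$ determined by $\FF=\{F_n:n\in\omega\}$.

Let $h$ be a homeomorphism of $C_2^\omega$. By Proposition \ref{walls}, there exist bijections $\pi_n:\omega\longrightarrow\omega$ such that $V(i,F_n)^\ast=V(\pi_n(i),F_n)$. If $n\neq m$, then $V(i,F_n)\cap V(j,F_m)\cap C_2^\omega$ is empty precisely when $i=j$. Hence all $\pi_n$ are equal to the same bijection $\pi$.

Fix $z\in C_2^\omega$ and $i\in\omega$. Choose $n_l$ for $l\in\omega$ so that the sets $U_{n_l}$ form a decreasing local base at $z(i)$. Let $z_l$ be obtained from $z$ by replacing $z(i)$ with a point of $F_{n_l}\cap O$. Then $z_l\to z$ and $h(z_l)(\pi(i))\in F_{n_l}\subseteq U_{n_l}$. By continuity, $h(z)(\pi(i))=z(i)$.
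\end{proof}

\section{A problem on locally Polish spaces}

The Niemytzki plane is contractible, and the proof of Lemma \ref{manifold} shows that it is covered by open sets which are Polish absolute retracts. So an affirmative answer to the following question would give a common generalization of the homogeneity assertions of Theorems \ref{torunczykmain} and \ref{main}.

\begin{question}\label{general}
Let $Y$ be a contractible Tychonoff space in which every point has an open neighborhood that is a Polish absolute retract. Is $Y^\omega$ homogeneous?
\end{question}

For every such $Y$, the product $Y\times\RRR^\omega$ is a manifold in the sense of Section 5. By Lemma \ref{powerofmanifold}, the answer is therefore affirmative whenever $Y^\omega\approx Y^\omega\times\RRR^\omega$. Corollary \ref{sigmacompact} shows that the answer becomes negative if ``Polish'' is replaced by ``$\sigma$-compact metrizable''.

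\end{document}
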